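\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{prop}{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks
\begin{document}

\title{Supersymmetric Sawada-Kotera Equation: Darboux Transformations with Fermionic Parameters and Multi-Soliton Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form Darboux transformations of arbitrary order for the supersymmetric Sawada-Kotera (SSK) equation, and characterize the intertwining operators which arise in this way. The elementary transformation has a fermionic B\"acklund parameter besides the bosonic one, and reduces to that of Mao, Liu and Xue when this parameter vanishes. A nonlinear superposition formula is derived for any number of steps. As an application, we construct regular real $N$-soliton solutions with $2N$ bosonic and $2N$ fermionic parameters. The new solitons carry a nonzero fermionic conserved charge, and we prove an exact formula for the mass which they exchange in collisions.
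\end{abstract}

{\bf Key words:} supersymmetry, Darboux transformation, fermionic B\"acklund parameter, nonlinear superposition formula, $N$-soliton solution, inelastic collision

\section{Introduction}
The Sawada-Kotera (SK) equation
\[
u_t+u_{xxxxx}+5uu_{xxx}+5u_xu_{xx}+5u^2u_x=0
\]
was singled out in \cite{sk,cdg} because it has $N$-soliton solutions for every $N$. Its B\"acklund transformation is due to Satsuma and Kaup \cite{satsuma} and to Dodd and Gibbon \cite{dodd}, and its Darboux transformation to Levi and Ragnisco \cite{levi}. It is a reduction of the BKP equation, whose solitons Hirota wrote as Pfaffians \cite{hirota}.

Tian and Liu \cite{TL} introduced the supersymmetric extension
\begin{equation}\label{SSK}
\phi_t+\phi_{xxxxx}+5\phi_{xxx}\phi'+5\phi_{xx}\phi'_x+5\phi_x\phi'^2=0,
\end{equation}
in which $\phi=\xi(x,t)+\theta u(x,t)$ is fermionic and a prime stands for $\D=\partial_\theta+\theta\partial_x$. They gave a Lax representation, a recursion operator and fermionic conserved quantities, and Popowicz \cite{pop} found an odd bi-Hamiltonian structure. We shall refer to the conserved quantities $\int u\,dx$ and $J=\int\xi_xu\,dx$ as the mass and the charge.

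The closest earlier work is that of Mao, Liu and Xue \cite{MLX}. From an ansatz linear in the spectral parameter they found a Darboux matrix for the spectral problem of \eqref{SSK}, the spatial part of a B\"acklund transformation with one bosonic parameter, a two-step superposition formula, and 1- and 2-soliton solutions. We know of no $N$-fold transformation or $N$-soliton formula for \eqref{SSK}. For the different extension of the SK equation proposed by Carstea \cite{carstea}, solutions with three or more solitons were obtained under a constraint on the fermionic parameters \cite{yu}. Such constraints have recently been analysed for bilinear equations of KdV type in \cite{DJ}.

Our aim is to extend the results of \cite{MLX} to arbitrary order and to show that every step admits an additional, fermionic, parameter. This parameter appears when one works with the odd square root $\D^3+\phi$ of the Lax operator. It produces solitons with $J\neq0$, whereas the soliton of \cite{MLX} has $J=0$. The familiar solitons of the supersymmetric KdV equation keep their wave numbers in a collision \cite{CRG}. Charged SSK solitons do not: they exchange a nilpotent amount of mass, which we compute exactly.

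The method is the binary Darboux transformation. Its super version, with an algebraic constraint on the potential matrix and a rule for iteration, was developed by Liu and Ma\~nas for the supersymmetric KdV and KP systems \cite{LM1,LM2}. What we add is a reduction which preserves the operator $\D^3+\phi$. It uses wave functions of both parities and an odd matrix of spectral parameters. The normal form of odd $2\times2$ supermatrices, and the rule by which it changes with the basis, may be found in Shander \cite{shander}.

Section 2 contains the Darboux transformations, the B\"acklund transformation and the charged 1-soliton solution. Permutability and the $N$-step superposition formula are proved in section 3. The last section deals with $N$-soliton solutions and their collisions.

\section{B\"acklund-Darboux Transformations}
Constants belong to a finitely generated complex Grassmann algebra $\mathcal G$. The \emph{body} of a quantity is obtained by setting $\theta$ and the generators of $\mathcal G$ to zero, and a matrix is invertible exactly when its body is. We put $f^\dag=f$ for bosonic and $f^\dag=-f$ for fermionic $f$, and apply $\dag$ to matrices entry by entry. Thus $(fg)'=f'g+f^\dag g'$ and $(f^\dag)'=-(f')^\dag$. Transposes and traces are the ordinary ones, and $v=\phi'$.

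By \cite{TL,pop}, equation \eqref{SSK} is equivalent to
\begin{equation}\label{lax}
\Lambda_t=[P,\Lambda],\qquad \Lambda=\D^3+\phi,\quad L=\Lambda^2,\quad P=9(L^{5/3})_+ ,
\end{equation}
where $+$ denotes the differential part. The Leibniz rule gives
\begin{equation}\label{lag}
f\,\Lambda g-(\Lambda f^\dag)g=\{f,g\}',\qquad \{f,g\}=f^\dag g_x+f'g'-f_x^\dag g .
\end{equation}
Using this twice we see that the formal adjoint of $L$ is $L^*=-L$. Hence $P^*=-P$, that is,
\[
f\,Pg+(Pf)g=\langle f,g\rangle'
\]
for a bilinear differential expression $\langle f,g\rangle$. Two such expressions are equal if their super derivatives agree identically. In particular
\begin{equation}\label{mix}
\langle f,\Lambda g\rangle-\langle\Lambda f^\dag,g\rangle=\{Pf,g\}+\{f,Pg\},
\end{equation}
because the super derivative of the difference is $f[P,\Lambda]g-([P,\Lambda]f^\dag)g=f\phi_tg-\phi_tf^\dag g=0$.

\subsection{The potential matrix}
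Let $\Psi=(\psi_1,\dots,\psi_{2N})$ be a row of $N$ bosonic and $N$ fermionic functions, and let $|i|$ be the parity of $\psi_i$. We call $(\Psi,K)$ a \emph{datum} if
\begin{equation}\label{datum}
\Lambda\Psi=\Psi K,\qquad \Psi_t=P\Psi,
\end{equation}
where $K$ is constant, $K_{ij}$ has parity $|i|+|j|+1$, and no two eigenvalues of the body of $K^2$, equal or not, add up to zero. Put
\[
Y=\Psi^T,\qquad M_{ij}=-(-1)^{|j|+|i||j|}K_{ji},
\]
so that $\Lambda Y=-MY^\dag$ and $\Lambda Y^\dag=M^\dag Y$. The body of $M^2$ is that of $-(K^2)^T$, so the bodies of $K$ and $M$ have no common eigenvalue. Therefore the linear algebraic equation
\begin{equation}\label{syl}
\Omega K-M\Omega=\{Y,\Psi\}=Y^\dag\Psi_x+Y'\Psi'-Y_x^\dag\Psi
\end{equation}
has a unique solution, and $\Omega_{ij}$ has parity $|i|+|j|+1$. We claim that
\begin{equation}\label{pot}
\Omega'=Y\Psi,\qquad \Omega_t=\langle Y,\Psi\rangle,\qquad \Omega_{ij}=(-1)^{|i||j|}\Omega_{ji}.
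\end{equation}
All three follow from uniqueness, which holds with $M^\dag$ in place of $M$ as well. By \eqref{lag}, the super derivative of \eqref{syl} is $\Omega'K-M^\dag\Omega'=Y\Psi K-M^\dag Y\Psi$. By \eqref{mix}, $\langle Y,\Psi\rangle$ solves the $t$-derivative of \eqref{syl}. Finally, with $\bar\Omega_{ij}=(-1)^{|i||j|}\Omega_{ji}$ and $s_{ij}=(-1)^{(|i|+1)(|j|+1)}$, equation \eqref{syl} reads
\[
(\Omega K)_{ij}+s_{ij}(\bar\Omega K)_{ji}=\{\psi_i,\psi_j\}.
\]
Since $\{\psi_i,\psi_j\}=s_{ij}\{\psi_j,\psi_i\}$, it is also solved by $\bar\Omega$.

For a row $F$, the symmetry of $\Omega$ gives
\begin{equation}\label{transp}
\begin{aligned}
(F\Omega)^T&=\Omega F^T&&\text{if $F_i$ has parity $|i|$},\\
(F\Omega)^{T\dag}&=\Omega F^{T\dag}&&\text{if $F_i$ has parity $|i|+1$}.
\end{aligned}
\end{equation}
Suppose that $\Omega$ is invertible and define
\[
\hat\Psi=\Psi\Omega^{-1},\qquad \sigma=\hat\Psi Y',\qquad \pi=\hat\Psi Y^\dag_x .
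\]
By \eqref{transp} we have $Y^\dag=\Omega\hat\Psi^{T\dag}$, so that $\hat\Psi Y^\dag=\Psi\hat\Psi^{T\dag}=-\hat\Psi Y^\dag$. This proves the first of the identities
\begin{equation}\label{ids}
\hat\Psi Y^\dag=0,\qquad \hat\Psi'Y^\dag=\sigma,\qquad \hat\Psi'=\Psi'\Omega^{-1},\qquad \hat\Psi_x=\Psi_x\Omega^{-1}-\sigma\hat\Psi .
\end{equation}
The others follow by applying $\D$ to the first one and, twice, to $\Psi=\hat\Psi\Omega$.

Now multiply \eqref{syl} by $\Omega^{-1}$ on the right and take the trace. Every monomial is fermionic, so its factors may be permuted cyclically. As $\tr M=-\tr K$, we get
\[
2\tr K=\Psi_x\Omega^{-1}Y^\dag+\Psi'\Omega^{-1}Y'-\pi .
\]
The first term on the right is $\Psi_x\hat\Psi^{T\dag}=-\pi$, and the second is $\hat\Psi'Y'=\sigma'+\pi$. Hence
\begin{equation}\label{trace}
\pi=\sigma'-2\tr K .
\end{equation}

\subsection{Transformations of arbitrary order}
Since $\D^{-1}\circ f=f^\dag\D^{-1}+f'\D^{-2}-f_x^\dag\D^{-3}+\cdots$, the first identity in \eqref{ids} shows that
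\begin{equation}\label{W}
W:=1-\hat\Psi\D^{-1}Y=1-\sigma\D^{-2}+\pi\D^{-3}+\cdots .
\end{equation}
We need the following division rule. \emph{If a differential operator $R$ and a row $Z$ satisfy $R\Psi=Z\Omega$, then $R-Z\D^{-1}Y=EW$ for a differential operator $E$, and}
\begin{equation}\label{act}
E(g-\hat\Psi\omega)=Rg-Z\omega\qquad\text{whenever }\omega'=Yg .
\end{equation}
Indeed, let $E$ be the differential part of $(R-Z\D^{-1}Y)W^{-1}$, so that $(EW)_+=R$. Write $E\circ\hat\Psi=(E\hat\Psi)+E_1\D$ with a row $E_1$ of differential operators. Then $R=E-E_1\circ Y$ and
\[
EW=R-(E\hat\Psi)\D^{-1}Y,\qquad E(g-\hat\Psi\omega)=Rg-(E\hat\Psi)\omega .
\]
The choice $g=\Psi$, $\omega=\Omega$ gives $(E\hat\Psi)=Z$, which proves the rule.

By the definitions of the two brackets,
\begin{equation}\label{two}
\begin{aligned}
W\Lambda&=\Lambda-\hat\Psi\{Y,\cdot\}-\hat\Psi M\D^{-1}Y,\\
W_t+WP&=P-\hat\Psi\langle Y,\cdot\rangle-\hat\Psi_t\D^{-1}Y .
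\end{aligned}
\end{equation}
Both operators satisfy the hypothesis of the rule, by \eqref{syl} and \eqref{pot}. So
\[
\tilde\Lambda=W\Lambda W^{-1},\qquad \tilde P=(W_t+WP)W^{-1}
\]
are differential operators. Inserting \eqref{W} in $\tilde\Lambda W=W\Lambda$ and comparing the coefficients of $\D^2$, $\D$ and $1$, we find $\tilde\Lambda=\D^3+\tilde\phi$ with $\tilde\phi=\phi+\sigma'+2\pi$. The operator $\tilde P$ differs from $9WL^{5/3}W^{-1}$ by terms of negative order, so $\tilde P=9(\tilde L^{5/3})_+$. Finally $\partial_t-\tilde P=W(\partial_t-P)W^{-1}$ commutes with $\tilde\Lambda$, which is \eqref{lax} for $\tilde\phi$.

To obtain a differential operator from $W$, we iterate $\D^{-1}Y\Lambda=M\D^{-1}Y+\{Y,\cdot\}$. For any polynomial $h$ with bosonic constant coefficients this gives a column $B$ of differential operators with
\begin{equation}\label{B}
\D^{-1}Yh(L)=h(M^2)\D^{-1}Y+B,\qquad B\Psi=\Omega h(K^2)-h(M^2)\Omega .
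\end{equation}
If $h(M^2)=0$, as happens for a high power of the characteristic polynomial of the body of $M^2$, then $Wh(L)=h(L)-\hat\Psi B$. Moreover $W^*=1+\Psi\D^{-1}\hat\Psi^T$, and the relations $\D^{-1}\Omega'\D^{-1}=\Omega\D^{-1}-\D^{-1}\Omega^\dag$ and $\Omega^\dag\hat\Psi^T=Y$ give $WW^*=1$. Together with \eqref{trace}, this proves

\begin{prop}\label{main}
Let $\phi$ solve \eqref{SSK}, let $(\Psi,K)$ be a datum and let $\Omega$ be defined by \eqref{syl}. Wherever $\Omega$ is invertible,
\begin{equation}\label{DT}
\tilde\phi=\phi+3(\Psi\Omega^{-1}Y')'-4\tr K=\phi+3\Psi\Omega^{-1}Y_x^\dag+2\tr K
\end{equation}
solves \eqref{SSK}. If $h(M^2)=0$, then $T=Wh(L)$ is a differential operator with
\[
\tilde\Lambda T=T\Lambda,\qquad T_t=\tilde PT-TP,\qquad T^*T=h(L)h(-L).
\]
\end{prop}

\noindent{\bf Remark}: The proof applies without change to $P=(L^{n/3})_+$ for every odd $n$, and so to the whole SSK hierarchy. The matrix $K$ may have Jordan blocks.

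\medskip
We next prove a converse, at a fixed time. Let $T=\D^m+\cdots$ be a bosonic differential operator such that $(\D^3+\tilde\phi)T=T\Lambda$ for some $\tilde\phi$. Then $T^*T$ commutes with $L$. Assume that $T^*T=\mathcal F(L)$, where $\mathcal F$ is a polynomial with bosonic constant coefficients and $\mathcal F(0)$ is invertible. Taking adjoints shows that $\mathcal F(z)=\mathcal F(-z)$. By Hensel's lemma $\mathcal F(z)=h(z)h(-z)$ with coprime factors and $h$ monic, and $h(L)$ has order $m$.

The kernel of $T$ is a free right $\mathcal G$-module, with coordinates $g,g',\dots,\D^{m-1}g$ evaluated at $\theta=0$ and any point $x_0$. It splits as $V\oplus V_1$, where $h(-L)V=0$ and $h(L)V_1=0$. Both summands are $\Lambda$-invariant, and they are free because $\mathcal G$ is a local ring. Let $\Psi$ be a homogeneous basis of $V$, with $\Lambda\Psi=\Psi K$. Then $h(-K^2)=0$, so $K$ satisfies our eigenvalue condition. In particular $K$ is invertible, which forces equal numbers of bosonic and fermionic entries in $\Psi$. Also $h(M^2)Y^\dag=h(-L)Y^\dag=0$, so $h(M^2)=0$.

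As $TY=0$, we have $Y\circ T^*=\D B_1$ for a differential column $B_1$. Then $\D Bh(-L)=Y\circ T^*T$ gives $Bh(-L)=B_1T$. Since $h(-L)$ is invertible on $V_1$, it follows that $BV_1=0$.

Suppose that $\Omega$ is not invertible at $x_0$. Then $y\Omega$ has zero body at $x_0$ for a nonzero complex row $y$, which we may take to be supported on indices of one parity. By \eqref{B} and $BV_1=0$, the same is true of $yBg$ for all $g\in\ker T$, and hence of all coefficients of the operator $yB$, whose order is less than $m$. But the coefficient of $\D^{m-1-i}$ in $yB$ is $\pm\D^i(yY)$ plus terms in lower derivatives of $yY$. So all coordinates of $yY$ have zero body, which is impossible because $\Psi$ is part of a basis.

Thus $W$ is defined. By \eqref{B}, the monic operator $Wh(L)=h(L)-\hat\Psi B$ of order $m$ annihilates both $V$ and $V_1$, so it equals $T$. We have shown

\begin{prop}
Let $T$ be a monic bosonic differential operator with $(\D^3+\tilde\phi)T=T(\D^3+\phi)$. If $T^*T$ is a polynomial in $L$ with bosonic constant coefficients and invertible constant term, then $T=Wh(L)$ and $\tilde\phi$ is given by \eqref{DT}, for some $h$ and some solution of $\Lambda\Psi=\Psi K$.
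\end{prop}

\subsection{A fermionic B\"acklund parameter}
Take $N=1$, an invertible bosonic constant $\lambda$, a fermionic constant $\epsilon$, and a bosonic solution $\varphi$ of
\begin{equation}\label{elem}
L\varphi=\lambda\varphi+(\Lambda\varphi)\epsilon,\qquad \varphi_t=P\varphi .
\end{equation}
With $\chi=\Lambda\varphi$ this gives the \emph{elementary datum}
\[
\Psi=(\varphi,\chi),\qquad K=\begin{pmatrix}0&\lambda\\1&\epsilon\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\-\lambda&-\epsilon\end{pmatrix}.
\]
No change of basis can remove $\epsilon=\tr K$. Equation \eqref{syl} yields
\[
\Omega_{22}=0,\qquad 2\lambda\Omega_{12}=\chi'^2+2\chi_x\chi,\qquad \lambda\Omega_{11}=\{\varphi,\chi\}-\epsilon\,\Omega_{12}.
\]
Substituting in $\sigma=(\chi\varphi'+\varphi\chi')/\Omega_{12}-\chi\Omega_{11}\chi'/\Omega_{12}^2$, we obtain
\begin{equation}\label{c}
\tilde\phi=\phi+6c'-4\epsilon,\qquad c=\frac\sigma2=\frac{L\varphi}{\chi'}-\frac{\lambda\chi\varphi'}{\chi'^2}.
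\end{equation}

To eliminate the wave function we work where $\varphi$ and $\chi'$ are invertible. Define $b,\alpha,\gamma,d,\delta$ by
\begin{equation}\label{gauge}
\Psi_x=b\Psi+\alpha\Psi',\qquad H=\begin{pmatrix}\Psi\\ \Psi'\end{pmatrix},\qquad \kappa=HKH^{-1}=\begin{pmatrix}\gamma&c\\ d&\delta\end{pmatrix}.
\end{equation}
The first row of $HK=\kappa H$ is $\Lambda\Psi=\gamma\Psi+c\Psi'$, and solving it shows that the entry $c$ is indeed the function \eqref{c}. Computing $\Lambda\Psi=\Psi_x'+\phi\Psi$ from the first equation of \eqref{gauge} gives $c=b+\alpha'$ and $\gamma=\phi+b'-\alpha b$. The trace gives $\gamma+\delta=\epsilon$. Applying $\D$ to the two rows of $HK=\kappa H$ gives
\[
d=\gamma'+bc,\qquad c'+c\alpha=\epsilon,\qquad d'=\alpha d+\epsilon b .
\]
In particular $d=v+b_x+b^2+\alpha b'$. All but the last of these relations are solved by
\begin{equation}\label{local}
\begin{gathered}
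\alpha=\frac{\epsilon-c'}{c},\qquad b=c+\frac{c_x}{c}-\frac{\epsilon c'}{c^2},\qquad \gamma=\phi+b'-\alpha b,\qquad \delta=\epsilon-\gamma,\\
d=\frac{\ell-\epsilon c'}{c},\qquad\text{where}\quad \ell=c_{xx}+3cc_x+c^3+vc-\frac{c'c'_x}{c}.
\end{gathered}
\end{equation}
The last one is equivalent to $(cd)'=\epsilon(d+bc)$. Inserting \eqref{local}, we arrive at

\begin{prop}
For a bosonic solution of \eqref{elem}, formula \eqref{c} gives a solution of the SSK equation. The spatial part of the associated B\"acklund transformation is
\begin{equation}\label{BT}
\tilde\phi=\phi+6c'-4\epsilon,\qquad \ell'=\epsilon\Big(c^2+\frac{\ell}{c}\Big),
\end{equation}
with $\ell$ as in \eqref{local}.
\end{prop}

\noindent{\bf Remark}: For $\epsilon=0$ we have $\kappa^2=\lambda$, so $\ell=\lambda$. In terms of $a=-2c$ this reads
\[
a_{xx}=-\tfrac14a^3+\tfrac32aa_x-2\lambda-av+\frac{a'a'_x}{a},\qquad \tilde v=v-3a_x,
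\]
which is the transformation of \cite{MLX}, and we may take $h(z)=z+\lambda$. For $\epsilon\ne0$ we have $M^2+\lambda=-\epsilon M\neq0$, and we take $h(z)=(z+\lambda)^2$. The Darboux matrix is then quadratic in the spectral parameter and lies outside the ansatz of \cite{MLX}.

\subsection{The charged 1-soliton solution}
Let the seed be $\phi=0$. For a bosonic constant $k$ with positive body and a fermionic constant $\nu$, put
\[
p=\Big(-\frac12+\frac{\ii}{2\sqrt3}\Big)k,\qquad q=p+k,\qquad \lambda=p^3=q^3=\frac{\ii k^3}{3\sqrt3},\qquad \epsilon=\ii\sqrt3\,k\nu .
\]
Then \eqref{elem} is solved by
\[
E_r=\exp\big[(r+\tfrac13\theta\epsilon)x+9(r+\tfrac13\theta\epsilon)^5t\big],\qquad r=p,q.
\]
Let $Q=\partial_\theta-\theta\partial_x$. For a fermionic constant $\mu$, the supersymmetry $1+\mu Q$ is an algebra automorphism which commutes with $\D$. We take
\begin{equation}\label{seed}
\varphi=(1+\mu Q)\big(p^{-2}E_p+Cq^{-2}E_q\big),
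\end{equation}
with an invertible bosonic constant $C$, and write
\[
e^\eta=Ce^{kx-k^5t},\qquad U=\tfrac32k^2\operatorname{sech}^2\tfrac\eta2,\qquad X=x-5k^4t .
\]

First let $\mu=0$. Then $\varphi=f+\theta\epsilon f_1$, where
\[
f=\sum_rr^{-2}g_r,\qquad f_1=\sum_r\big(\tfrac x3+15r^4t\big)r^{-2}g_r,\qquad g_p=e^{px+9p^5t},\quad g_q=Ce^{qx+9q^5t}=g_pe^\eta,
\]
and $\varphi_x'\varphi'=\theta\epsilon(f_{xx}f_1-f_xf_{1x})$. Using $pq=-k^2/3$ and $U=6k^2g_pg_q/(g_p+g_q)^2$, we find for the two terms of $c$
\begin{align*}
\frac{\varphi_{xxx}}{\varphi_{xx}}&=\frac{p+q}2+\frac k2\tanh\frac\eta2+\theta\epsilon\Big[\frac13+\frac U6\Big(\frac2{k^2}+15\lambda t\Big)\Big],\\
\frac{\lambda\varphi'_x\varphi'}{\varphi_{xx}^2}&=\theta\epsilon\Big[-\frac13+\frac U6\Big(\frac1{k^2}+\frac{3\lambda x}{k^4}\Big)\Big].
\end{align*}
As $3\lambda\epsilon=-k^4\nu$, this gives $\tilde\phi=(\theta+\epsilon/k^2+\nu X)U$. Now apply $1+\mu Q$, put $\zeta=\mu+\epsilon/k^2$, and absorb the constant $\mu\epsilon/k$ into $\eta$. The resulting 1-soliton solution is
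\begin{equation}\label{one}
\xi=(\zeta+\nu X)U,\qquad u=U+\zeta\nu\,(XU)_x .
\end{equation}
When the body of $C$ is positive, it is smooth and decays exponentially in $x$, and
\begin{equation}\label{charges}
\int u\,dx=6k,\qquad J=\frac\nu2\int U^2dx=3k^3\nu .
\end{equation}
The soliton of \cite{MLX} is the case $\nu=0$.

\section{Nonlinear Superposition Formula}
We first show that \eqref{DT} can be carried out in steps. Let $\Psi=(\Psi_1,\Psi_2)$, and let $K$ be block upper triangular with diagonal blocks $K_1,K_2$. In this section subscripts on $\Omega$ refer to blocks. Then $\Omega_{11}$ is the potential of the datum $(\Psi_1,K_1)$. Assume that it is invertible, let $\hat\Psi_1,\sigma_1,\tilde\Lambda,\tilde P$ belong to this datum, and put
\[
S=\begin{pmatrix}-\Omega_{11}^{-1}\Omega_{12}\\1\end{pmatrix},\quad \bar S=(-\Omega_{21}\Omega_{11}^{-1},\,1),\quad
\tilde\Psi=\Psi S=\Psi_2-\hat\Psi_1\Omega_{12},\quad \tilde\Omega=\bar S\Omega S .
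\]
Apply \eqref{act} to the operators \eqref{two} of the first datum, with $g=\Psi_2$ and $\omega=\Omega_{12}$. By the $(1,2)$ blocks of \eqref{syl} and \eqref{pot}, the result is $\tilde\Lambda\tilde\Psi=\tilde\Psi K_2$ and $\tilde P\tilde\Psi=\tilde\Psi_t$. So $(\tilde\Psi,K_2)$ is a datum for the transformed solution.

From \eqref{ids} we get $\tilde\Psi'=\Psi'S$ and $\tilde\Psi_x=\Psi_xS-\sigma_1\tilde\Psi$. Transposing by means of \eqref{transp} gives
\[
\tilde Y^\dag=\bar SY^\dag,\qquad \tilde Y'=\bar SY',\qquad \tilde Y_x^\dag=\bar SY_x^\dag-\sigma_1\tilde Y^\dag .
\]
The terms with $\sigma_1$ cancel in the bracket, so that
\[
\{\tilde Y,\tilde\Psi\}=\bar S(\Omega K-M\Omega)S=\tilde\Omega K_2-M_2\tilde\Omega .
\]
Thus the Schur complement $\tilde\Omega$ is the potential of the new datum. It is invertible exactly when $\Omega$ is, and then $\Omega^{-1}=\operatorname{diag}(\Omega_{11}^{-1},0)+S\tilde\Omega^{-1}\bar S$. Hence
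\[
\sigma=\sigma_1+\tilde\Psi\tilde\Omega^{-1}\tilde Y',\qquad \tr K=\tr K_1+\tr K_2,
\]
and \eqref{DT} is the composition of the two steps. If $K$ is block diagonal, the order of the steps is immaterial, because \eqref{DT} does not change when the blocks are permuted.

Now take $N$ elementary data $(\Psi_j,K_j)$ on the same seed, with all $\lambda_i+\lambda_j$ invertible, and let $K=\operatorname{diag}(K_1,\dots,K_N)$. Besides $H_j$ and $\kappa_j$ from \eqref{gauge}, we use the $2\times2$ matrices $G_j=(Y_j^\dag,Y_j')$. Transposing \eqref{gauge} and using $\Lambda Y=-MY^\dag$, we find $Y_{jx}^\dag=Y_j^\dag b_j-Y_j'\alpha_j$ and
\[
M_iG_i=G_im_i,\qquad \{Y_i,\Psi_j\}=G_iR_{ij}H_j,
\]
where
\[
m_i=\begin{pmatrix}-\gamma_i&d_i\\-c_i&-\delta_i\end{pmatrix},\qquad R_{ij}=\begin{pmatrix}b_j-b_i&\alpha_j\\ \alpha_i&1\end{pmatrix}.
\]
The substitution $\Omega_{ij}=G_i\Xi_{ij}H_j$ therefore turns \eqref{syl} into
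\begin{equation}\label{Xi}
\Xi_{ij}\kappa_j-m_i\Xi_{ij}=R_{ij},
\end{equation}
whose coefficients are expressed by \eqref{local} through $\phi$, $c_j$ and $\epsilon_j$ alone. Since $\Psi_jH_j^{-1}=(1,0)$ and $G_j^{-1}Y_j'=(0,1)^T$, we conclude

\begin{prop}\label{perm}
Let $\phi+6c_j'-4\epsilon_j$, $j=1,\dots,N$, be elementary transforms \eqref{c} of $\phi$, with all $\lambda_i+\lambda_j$ invertible. Wherever the successive steps are defined, their composition is independent of their order and equals
\begin{equation}\label{nsf}
\phi_{1\dots N}=\phi+3\sigma'-4\sum_{j=1}^N\epsilon_j,\qquad \sigma=(1,0,\dots,1,0)\,\Xi^{-1}(0,1,\dots,0,1)^T ,
\end{equation}
where the $2\times2$ blocks of $\Xi$ are the unique solutions of \eqref{Xi}.
\end{prop}

\noindent{\bf Remark}: If all $\epsilon_j$ vanish, then $\kappa_j^2=\lambda_j=-m_j^2$, and so
\[
\Xi_{ij}=\frac{R_{ij}\kappa_j+m_iR_{ij}}{\lambda_i+\lambda_j}.
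\]
For $N=2$ this is the situation treated in \cite{MLX}. In the bosonic limit \eqref{nsf} then becomes
\[
\sigma=\frac{2(\lambda_1+\lambda_2)(c_1-c_2)}{\lambda_1-\lambda_2+2c_1c_2(b_2-b_1)},
\]
which is the formula given there, with $a_j=-2c_j$.

\section{Multi-soliton solutions and collisions}
We now apply \eqref{DT} to the zero seed with $N$ data of the form \eqref{seed}. Their parameters are $k_j,C_j,\mu_j,\nu_j$, and the bodies of the $k_j$ are positive and strictly increasing. The resulting solution will be called $\phi_{[N]}$.

\subsection{Regularity}
In this subsection all quantities are replaced by their bodies. If the bosonic functions are listed first, then $\Omega=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. By \eqref{syl}, $A_{ij}$ is a combination of the products $g_rg_s$ with $r\in\{p_i,q_i\}$ and $s\in\{p_j,q_j\}$. By \eqref{pot}, $A_{ij,x}=\varphi_i\chi_j'$. Hence $\sigma=(\ln\det A)_x$ and
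\[
2\lambda_iA_{ij}=\sum_{r,s}\frac{2r}{r+s}g_rg_s=\chi_i'\chi_j'+\sum_{r,s}\frac{r-s}{r+s}g_rg_s .
\]
The right-hand side is a symmetric matrix of rank one plus a skew matrix. Its determinant is the square of the Pfaffian of the skew part, bordered by the $\chi_j'$ when $N$ is odd (cf.\ \cite{hirota,LM1}). We expand this Pfaffian by multilinearity and use Schur's identity \cite{schur}
\[
\operatorname{Pf}\Big(\frac{r_i-r_j}{r_i+r_j}\Big)=\prod_{i<j}\frac{r_i-r_j}{r_i+r_j},
\]
with $r_{N+1}=0$ added when $N$ is odd. It follows that $\det A$ is a nonzero constant times $\tau^2\prod_jg_{p_j}^2$, where
\[
\tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}z_j\prod_{i,j\in I,\ i<j}\Gamma_{ij},\qquad
z_j=C_je^{k_jx-k_j^5t}\prod_{i\ne j}\frac{(q_j-p_i)(p_j+p_i)}{(q_j+p_i)(p_j-p_i)},
\]
and
\[
\Gamma_{ij}=\frac{(q_i-q_j)(p_i-p_j)(q_i+p_j)(p_i+q_j)}{(q_i+q_j)(p_i+p_j)(q_i-p_j)(p_i-q_j)}
=\frac{(k_i-k_j)^2(k_i^2-k_ik_j+k_j^2)}{(k_i+k_j)^2(k_i^2+k_ik_j+k_j^2)}>0 .
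\]
From now on the $C_j$ are chosen so that all $z_j>0$. Then $\tau/\prod_j(1+z_j)$ is bounded below by a positive constant. So $\phi_{[N]}$ is smooth for all real $x,t$, and the body of $u$ is the classical $N$-soliton solution $6(\ln\tau)_{xx}$.

\subsection{Collisions}
Far from the $j$th soliton only one of the two terms of $\varphi_j$ matters, so we begin with data made of a single term. For fermionic constants $\beta_1,\beta_2$ we have
\begin{equation}\label{comm}
[\beta_1Q,\beta_2Q]=2\beta_1\beta_2\partial_x .
\end{equation}
Call an elementary datum on the zero seed \emph{pure} if $\varphi$ is invertible and
\[
\mathcal X\Psi=\rho\Psi,\qquad \mathcal X=\partial_x-\beta Q=(1+2\beta\theta)\partial_x-\beta\D,
\]
with constants $\rho$ (bosonic, invertible) and $\beta$ (fermionic). In \eqref{gauge} we then have $\alpha=\beta$ and $c=b=\rho(1+2\theta\beta)$. Therefore
\begin{equation}\label{pure}
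\epsilon=c'+c\alpha=3\rho\beta,\qquad c=\rho+\tfrac23\theta\epsilon,\qquad \tilde\phi=0 .
\end{equation}
The function $E_r$ gives a pure datum with $\rho=r$. By \eqref{comm}, $(1+\mu Q)E_r$ gives one with $\rho=r+\frac23\mu\epsilon$.

Although a pure datum does not change the seed, it acts on the other data. Since $\mathcal X$ is a derivation commuting with $\D$, equation \eqref{syl} gives $\mathcal X\Omega=2\rho\Omega$, so $\mathcal X\hat\Psi=-\rho\hat\Psi$. If $\omega'=Yg$, then $\hat\Psi\mathcal X\omega=(1+2\beta\theta)\sigma g=2\rho g$ by \eqref{ids}. Hence $\tilde g=g-\hat\Psi\omega$ satisfies $(\mathcal X+\rho)\tilde g=(\mathcal X-\rho)g$. When $g$ is one of the two terms of another datum, both $g$ and $\tilde g$ are polynomials times $e^{rx+9r^5t}$ with $r^2-\rho^2$ invertible. On such functions
\begin{equation}\label{scat}
\tilde g=\frac{\partial_x-\rho}{\partial_x+\rho}\Big(1-\frac{2\rho}{\partial_x^2-\rho^2}\,\beta Q\Big)g .
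\end{equation}

Let a pure datum with constants $\rho_1,\beta_1$ act on one with constants $\rho_2,\beta_2$. Conjugating $\mathcal X_2-\rho_2$ by \eqref{scat} and using \eqref{comm}, we get
\[
\Big(\mathcal X_2-\rho_2+\frac{4\rho_1\beta_1\beta_2\,\partial_x}{\partial_x^2-\rho_1^2}\Big)\tilde\Psi_2=0 .
\]
Multiplication by $\beta_2$ shows that $\partial_x$ may be replaced by $\rho_2$ in the last term. So $\tilde\Psi_2$ is again pure, with
\begin{equation}\label{shift}
\tilde\rho_2=\rho_2+\frac49\,\frac{\epsilon_1\epsilon_2}{\rho_1^2-\rho_2^2}.
\end{equation}
Every correction to $\rho_i$ is a multiple of $\epsilon_i$, and $\epsilon_i^2=0$. Hence the corrections due to several steps simply add.

Fix $j$, and for each $i\ne j$ keep only the term of $\varphi_i$ with a chosen exponent $r_i\in\{p_i,q_i\}$. By section 3 we may perform these $N-1$ pure steps first. The seed remains zero, and $\Psi_j$ becomes a sum of two pure data with
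\begin{equation}\label{rho}
\tilde\rho_r=r+\frac23\mu_j\epsilon_j+\frac49\sum_{i\ne j}\frac{\epsilon_i\epsilon_j}{r_i^2-r^2},\qquad r=p_j,q_j .
\end{equation}

The last step produces a soliton \eqref{one}. To see this, note that a solution of \eqref{elem} which is a polynomial times $e^{rx+9r^5t}$ is determined by its value at $x=t=0$, as follows by induction on the degree in $\mathcal G$. So the new wave function is $\varphi=\sum_rC_r(1+\mu_rQ)E_r$ with some constants $C_r,\mu_r$. For a fermionic constant $\vartheta$, the replacement $\varphi\to\varphi+\chi\vartheta$ is a change of basis and does not affect \eqref{DT}. It preserves \eqref{elem}, with the same $\epsilon$ and with $\lambda(1+2\epsilon\vartheta)$ in place of $\lambda$. Evaluation at $x=t=0$ shows that it changes $\mu_r$ to $\mu_r+(r+n_r)\vartheta$, where $n_r$ is nilpotent and independent of $\vartheta$. As $q-p$ is invertible, we can achieve $\mu_p=\mu_q$, which is \eqref{seed} up to a constant factor.

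Let $\hat k_j,\hat\nu_j$ be the parameters $k,\nu$ of this soliton. By \eqref{pure}, its function $c$ tends to $\tilde\rho_r+\frac23\theta\epsilon_j$, with $r=p_j$ as $x\to-\infty$ and $r=q_j$ as $x\to+\infty$. Since $v=6c_x$, formulas \eqref{charges} and \eqref{rho} give
\begin{equation}\label{khat}
\hat k_j=k_j+\frac49\sum_{i\ne j}\epsilon_i\epsilon_j\Big(\frac1{r_i^2-q_j^2}-\frac1{r_i^2-p_j^2}\Big).
\end{equation}
As $\epsilon_j$ is unchanged and $\hat k_j-k_j$ is a multiple of it, $\hat\nu_j=\nu_j$ and the charge is $J_j=3k_j^3\nu_j$. By \eqref{scat}, changing $r_i$ from $p_i$ to $q_i$ multiplies the body of $e^\eta$ by that of $\Gamma_{ij}$. If all $\nu_i$ vanish, then \eqref{scat} only multiplies each term by a constant, so that this factor is exactly $\Gamma_{ij}$ and $\zeta=\mu_j$.

Let $\phi_j^+$ be the soliton with $r_i=q_i$ for $i<j$ and $r_i=p_i$ for $i>j$, and let $\phi_j^-$ be the one with the opposite choices. Divide the half-plane $\pm t>0$ into $N$ sectors, the $j$th of which contains the ray $x=k_j^4t$ in its interior (bodies are meant). In that sector and for $i\neq j$, the term of $\varphi_i$ discarded in $\phi_j^\pm$ is smaller than the other one by a factor which is exponentially small in $|x|+|t|$.

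The second form of \eqref{DT} is algebraic in $\Psi,\Psi',\Psi_x$. It does not change if, for every $i$, we divide $\Psi_i,\Psi_i',\Psi_{ix}$ by the body of $g_{p_i}(1+z_i)$. After this division all entries are polynomially bounded. So are those of $\Omega^{-1}$, by the lower bound on $\tau$. Hence $\phi_{[N]}-\phi_j^\pm$ is exponentially small in the $j$th sector, as are the $\phi_i^\pm$ with $i\ne j$.

Finally, $q_j^2$ and $p_j^2$ equal $(1\pm\ii\sqrt3)k_j^2/6$, which gives
\[
\frac1{q_i^2-q_j^2}-\frac1{q_i^2-p_j^2}-\frac1{p_i^2-q_j^2}+\frac1{p_i^2-p_j^2}=\frac{9k_i^2k_j^2}{k_i^6-k_j^6}.
\]
Combining this with \eqref{khat} and $3k_i^2k_j^2\epsilon_i\epsilon_j=-J_iJ_j$, we obtain

\begin{prop}\label{solitons}
For all $N$ and all $\mu_j,\nu_j$, the solution $\phi_{[N]}$ is smooth on $\mathbb R^2$. As $t\to\pm\infty$, the components of $\phi_{[N]}-\sum_j\phi_j^\pm$ tend to zero exponentially fast and uniformly in $x$. The solitons $\phi_j^\pm$ have the form \eqref{one} and the same charge $J_j=3k_j^3\nu_j$, and their masses $6k_j^\pm$ satisfy
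\begin{equation}\label{mass}
k_j^+-k_j^-=\frac43\sum_{i\ne j}\operatorname{sgn}(j-i)\,\frac{J_iJ_j}{k_j^6-k_i^6}.
\end{equation}
Up to nilpotent terms, the phase $\eta$ of the $j$th soliton is shifted by $\sum_{i\ne j}\operatorname{sgn}(j-i)\ln\Gamma_{ij}$. If all $\nu_j$ vanish, this shift is exact and the parameters $k_j$ and $\zeta_j=\mu_j$ are unchanged.
\end{prop}

The right-hand sides of \eqref{mass} add up to zero, as conservation of the total mass requires. But two solitons with $J_1J_2\ne0$ leave a collision with masses different from those they had before it.

\subsection{Real solutions}
Call a function real if its coefficients with respect to the monomials in $\theta$ and the generators of $\mathcal G$ are real. By section 4.1, $\phi_{[N]}$ is a polynomial in $x,t,\theta,z_1,\dots,z_N$ divided by a power of $\tau$. So for small $z_j$ it has an expansion $\sum_n\phi_n z_1^{n_1}\cdots z_N^{n_N}$ with coefficients polynomial in $x,t,\theta$, and $\phi_0=0$ by \eqref{pure}. The $z_j$ may be treated as independent variables, since they can be rescaled through the $C_j$.

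With the $k_j$ replaced by their bodies, equation \eqref{SSK} expresses
\[
\Big[\partial_t-\sum_jn_jk_j^5+\Big(\partial_x+\sum_jn_jk_j\Big)^5\Big]\phi_n
\]
as a real differential polynomial in the lower coefficients. For $\sum n_j\ge2$ we have $(\sum n_jk_j)^5>\sum n_jk_j^5$, so the operator is invertible on polynomials. Therefore $\phi_{[N]}$ is determined by its terms linear in the $z_j$, and it is real if they are.

The term linear in $z_j$ is that of the soliton $\phi_j^0$ obtained in section 4.2 by choosing $r_i=p_i$ for all $i\ne j$. Up to terms at least quadratic in the $\mu_i,\nu_i$, its bosonic parameters are $k_j$ and $C_j$ times the product in the definition of $z_j$. Its parameter $\nu$ is $\nu_j$. Its parameter $\zeta$ equals $\mu_j$ when all $\nu_i$ vanish, so up to cubic terms it is $\mu_j$ plus a linear combination of the $\nu_i$. This change of parameters is thus triangular and invertible to leading order, and it can be inverted by finitely many successive approximations. This gives

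\begin{prop}
Take $N$ solitons \eqref{one} with real parameters $(k,C,\zeta,\nu)$, such that the bodies of the $k$ are positive and distinct and those of the $C$ are positive. Then there is a real solution $\phi_{[N]}$ which has them as $\phi_1^0,\dots,\phi_N^0$. The SSK equation therefore has smooth real $N$-soliton solutions with $2N$ bosonic and $2N$ fermionic free parameters.
\end{prop}

\begin{thebibliography}{99}
\bibitem{sk} K. Sawada and T. Kotera, Prog. Theor. Phys. 51 (1974) 1355.
\bibitem{cdg} P. J. Caudrey, R. K. Dodd and J. D. Gibbon, Proc. R. Soc. London A 351 (1976) 407.
\bibitem{satsuma} J. Satsuma and D. J. Kaup, J. Phys. Soc. Japan 43 (1977) 692.
\bibitem{dodd} R. K. Dodd and J. D. Gibbon, Proc. R. Soc. London A 358 (1977) 287.
\bibitem{levi} D. Levi and O. Ragnisco, Inverse Problems 4 (1988) 815.
\bibitem{hirota} R. Hirota, J. Phys. Soc. Japan 58 (1989) 2285.
\bibitem{TL} K. Tian and Q. P. Liu, A supersymmetric Sawada-Kotera equation, Phys. Lett. A 373 (2009) 1807; arXiv:0802.4011.
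\bibitem{pop} Z. Popowicz, Odd Hamiltonian structure for supersymmetric Sawada-Kotera equation, arXiv:0902.2861.
\bibitem{MLX} H. Mao, Q. P. Liu and L. Xue, Supersymmetric Sawada-Kotera equation: B\"acklund-Darboux transformations and applications, arXiv:1802.04922.
\bibitem{carstea} A. S. Carstea, Nonlinearity 13 (2000) 1645.
\bibitem{yu} Y.-X. Yu, Supersymmetric Sawada-Kotera-Ramani equation: bilinear approach, Commun. Theor. Phys. 49 (2008) 685.
\bibitem{DJ} L. Delisle and A. Jaouadi, A classification of Hirota-integrable supersymmetric bilinear KdV-type equations, arXiv:2609.14372.
\bibitem{CRG} A. S. Carstea, A. Ramani and B. Grammaticos, Nonlinearity 14 (2001) 1419.
\bibitem{LM1} Q. P. Liu and M. Ma\~nas, Pfaffian solutions for the Manin-Radul-Mathieu SUSY KdV and SUSY sine-Gordon equations, Phys. Lett. B 436 (1998) 306; arXiv:solv-int/9806005.
\bibitem{LM2} Q. P. Liu and M. Ma\~nas, Darboux transformations for super-symmetric KP hierarchies, Phys. Lett. B 485 (2000) 293; arXiv:solv-int/9909016.
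\bibitem{shander} V. Shander, Invariant functions on supermatrices, arXiv:math/9810112.
\bibitem{schur} I. Schur, J. Reine Angew. Math. 139 (1911) 155.
\end{thebibliography}
\end{document}
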